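\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\hh}{\hat{\mathbf{h}}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bee}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\co}{\mathsf{co}\,}

\begin{document}
\title{\huge Short Proofs of the Stability Theorems for\\ Zero-Forcing SDMA with Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-50pt}

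\begin{abstract}
This paper revisits the two stability theorems of Huang and Lau for a space division multiple access (SDMA) downlink with $L$ antennas, $L$ queues and zero-forcing beamforming. The first theorem lists the vertices of the stability region under perfect channel state information (CSI). The second states that $(L-1)\log_2(1/\delta)+\kappa$ feedback bits per mobile, with $\kappa$ explicit, preserve a fraction $1-\delta$ of that region. Both are given short proofs at full strength, starting from the system model. The vertices are found by examining a smallest schedule of maximum weight. The feedback requirement is derived from two facts: the loss in signal power is a projection of the quantization error, just as each interference term is, and the density of the zero-forcing gain never exceeds its tail probability. The distributions of the quantization error, the quantized signal gain and the interference are not needed. The same number of bits is shown to suffice for random vector quantization.
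\end{abstract}

\section{Introduction}\label{Sec:Intro}
A base station with $L$ antennas can serve up to $L$ packet queues at once by zero-forcing beamforming. Every additional stream lowers the success probability of the others, and quantizing the CSI lowers it further. Huang and Lau \cite{HL} measured both effects by the \emph{stability region}, the set of arrival rates that the system can carry. Their Theorem~1 determines this region for perfect CSI, and their Theorem~2 gives a number of feedback bits that retains any prescribed fraction of it. Each is the main result of one section of \cite{HL}, so we give a simpler proof of each.

\subsection{Prior Work and Motivation}
Zero-forcing with limited feedback was analyzed for backlogged users by Jindal \cite{Jindal}. That work splits the channel into a multiple of its quantized direction and an error, and notes that no interference term exceeds the error power. It treats $L$ simultaneous streams, in which case a mobile's beam is independent of its own channel and quantization leaves the law of the signal gain unchanged. The spherical-cap quantization model is used in \cite{Zhou, Yoo}. For fewer than $L$ streams and perfect CSI, the signal gain has a chi-squared law \cite{JAW}.

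A stability analysis must cover every number of streams. With fewer than $L$ streams, one quantization error affects both the signal and the interference. In \cite{HL}, the signal gain is treated by a basis expansion and an identity from spherical geometry (Lemma~3 and Appendix~D). The interference is described by a beta law taken from \cite{Jindal} (Lemma~4). The two are combined in a chain of estimates that uses the means of the quantization error and of the interference (Lemma~5 and Appendix~E). The perfect-CSI theorem also takes three stages: a convex-hull lemma, a four-case check that the listed points are exposed, and an explicit convex combination for each unlisted point (Lemma~2 and Appendices~A and~B).\footnote{All numbering and comparisons refer to the 2009 arXiv version of \cite{HL}. We have not examined the 2012 journal version.}

Later work studies related models. Deghel \emph{et al.} \cite{Deghel} find the vertices of the stability region for interference alignment and compare the regions under perfect and quantized CSI. Kountouris and Andrews \cite{KA} compute outage probabilities and feedback requirements for ad hoc networks under the cap model. For interference nulling between cells, the gains under limited feedback are replaced by approximating distributions in \cite{ZA, Li}. We know of no later proof that shortens those in \cite{HL}.

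\subsection{Contributions and Organization}
For perfect CSI, we maximize an arbitrary linear function and take an optimal schedule with the fewest queues. Comparing it with its own subsets replaces both the convex-hull lemma and the construction of convex combinations.

For limited feedback, we observe that the lost signal power has the same form as an interference term. A single deterministic inequality then takes the place of Lemmas~3 and~4 of \cite{HL}. It shows that quantization can cause a failure only when the zero-forcing gain falls in a short interval. The probability of that interval is at most its length times the largest value of the density on it, and this finishes the proof. Since the law of the error plays no role, the argument extends to random codebooks. Codebook-based quantization is one of the directions proposed in the conclusion of \cite{HL}.

Section~\ref{Sec:Sys} fixes the model. Sections~\ref{Sec:Perf} and~\ref{Sec:Fb} treat perfect CSI and limited feedback, and Section~\ref{Sec:Con} concludes. The proofs are completed in the Appendix and use no result of \cite{HL}.

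\section{System Description}\label{Sec:Sys}
The model is that of \cite{HL}. There are $L\geq 2$ transmit antennas and $L$ single-antenna mobiles, each with its own queue. The channels $\bh_1,\dots,\bh_L\in\mathbb{C}^L$ have i.i.d. $\mathcal{CN}(0,1)$ entries and are redrawn in every slot. In each slot a \emph{schedule} $\cS\subset\{1,\dots,L\}$ is chosen without regard to the current channels, and its $k:=|\cS|$ queues share the power $P>0$ equally.

\subsection{Limited Feedback}
Mobile $\ell$ reports a unit vector $\hh_\ell$, whose error is $\epsilon_\ell:=1-|\hh_\ell^\dagger\bh_\ell|^2/\|\bh_\ell\|^2$. In the cap model with $B$ bits, each mobile independently draws $\hh_\ell$ uniformly from the unit vectors whose error is at most\footnote{The inequality defining the cap is printed in reverse in \cite{HL}. The error distribution given there in (3) identifies the intended model.}
\begin{equation*}
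\eta:=2^{-\frac{B}{L-1}}.
\end{equation*}
We use only two properties of this model.
\begin{itemize}
\item[(Q1)] The pairs $(\bh_\ell,\hh_\ell)$ are independent, and $\hh_1,\dots,\hh_L$ are almost surely linearly independent.
\item[(Q2)] $\epsilon_\ell\leq\eta$ for every $\ell$.
\end{itemize}
The linear independence holds because the reports are independent and uniform on the sphere. Perfect CSI is the case $\hh_\ell=\bh_\ell/\|\bh_\ell\|$, which also satisfies (Q1).

\subsection{Zero-Forcing Beamforming}
For $\ell\in\cS$, let $\bPi_\ell$ be the orthogonal projection onto the orthogonal complement of $\{\hh_m: m\in\cS\setminus\{\ell\}\}$. The beam for mobile $\ell$ is $\bff_\ell:=\bPi_\ell\hh_\ell/\|\bPi_\ell\hh_\ell\|$.\footnote{This is the beam analyzed in \cite[Appendix~D]{HL}. Read literally, \cite[Section~II-B]{HL} prescribes $\bPi_\ell\bh_\ell/\|\bPi_\ell\bh_\ell\|$ instead. Our proofs cover that choice too, because the first term on the right of \eqref{Eq:Loss} is then zero.} A packet departs when its signal-to-interference-plus-noise ratio reaches a threshold $\theta>0$:
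\begin{equation*}
\frac{\frac{P}{k}|\bff_\ell^\dagger\bh_\ell|^2}{1+\frac{P}{k}\sum_{m\in\cS\setminus\{\ell\}}|\bff_m^\dagger\bh_\ell|^2}\geq\theta .
\end{equation*}
After clearing the denominator, this condition reads $G_\ell\geq t$, where
\begin{equation}\label{Eq:G}
G_\ell:=|\bff_\ell^\dagger\bh_\ell|^2-\theta\sum_{m\in\cS\setminus\{\ell\}}|\bff_m^\dagger\bh_\ell|^2,
\qquad t:=\frac{k\theta}{P}.
\end{equation}

\section{Stability for Perfect CSI Feedback}\label{Sec:Perf}
This section computes the departure rates and then identifies the vertices of the stability region.

\subsection{Departure Rates}\label{Sec:Rates}
For $\ell\in\cS$, split the channel power into
\begin{equation*}
Z_\ell:=\|\bPi_\ell\bh_\ell\|^2,\qquad Q_\ell:=\|\bh_\ell\|^2-Z_\ell .
\end{equation*}
By (Q1), $\bPi_\ell$ has rank $L-k+1$ and is independent of $\bh_\ell$. Given $\bPi_\ell$, the coordinates of $\bh_\ell$ in an orthonormal eigenbasis of $\bPi_\ell$ are i.i.d. $\mathcal{CN}(0,1)$. Hence, \emph{with or without quantization}, $Z_\ell$ and $Q_\ell$ are independent, and they are sums of $L-k+1$ and $k-1$ independent unit-mean exponential variables, respectively. In particular,
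\begin{equation}\label{Eq:Tail}
\Pr(Z_\ell\geq z)=\sum_{j=0}^{L-k}\frac{z^je^{-z}}{j!}\quad(z\geq0),\qquad \E[Q_\ell]=k-1.
\end{equation}
With perfect CSI there is no interference and $G_\ell=Z_\ell$. Each scheduled queue then has the departure rate
\begin{equation}\label{Eq:d}
d(k):=\Pr(Z_\ell\geq t)=\frac{\Gamma(L-k+1,k\theta/P)}{\Gamma(L-k+1)}.
\end{equation}
Put $d(0):=1$. The function $d$ is positive. It is nonincreasing, since raising $k$ removes a summand from $Z_\ell$ and raises $t$.

\subsection{Stability Region}
The schedule $\cS$ has the departure-rate vector $\br_\cS:=d(|\cS|)\mathbf{1}_\cS$.\footnote{$\mathbf{1}_\cS$ is the indicator vector of $\cS$, $\preceq$ is the componentwise order, $\mathsf{co}$ is the convex hull, and $\subset$ allows equality.} As defined in \cite[(7)--(8)]{HL}, the stability region includes its boundary and equals
\begin{equation}\label{Eq:C}
\cC:=\Big\{\blam\in\mathbb{R}_+^L:\ \blam\preceq\sum\nolimits_{\cS}p_\cS\,\br_\cS\ \text{ for some probability vector }(p_\cS)\Big\}.
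\end{equation}
Collect the schedule sizes whose total rate exceeds that of every smaller size:
\begin{equation*}
\cI:=\{0\leq k\leq L:\ kd(k)>md(m)\ \text{ for all } 0\leq m<k\}.
\end{equation*}
Note that $0\in\cI$. The first theorem of \cite{HL} is the following.

\begin{theorem}\label{Theo:Vertices}
The region $\cC$ is a convex polytope, and its set of vertices is
\begin{equation*}
\cE:=\{\br_\cS:\ |\cS|\in\cI\}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
The main step shows that a smallest schedule of maximum weight has its size in $\cI$. See Appendix~\ref{App:Vertices}.
\end{IEEEproof}

Maximum-weight schedules go back to Tassiulas and Ephremides \cite{TE}. Our comparison with subsets is the dual form of the averaging step in \cite[Appendix~B]{HL}. To expose a vertex we take the weights $\mathbf{1}_\cS$ used there and add a penalty outside $\cS$.

\section{CSI Feedback Requirements}\label{Sec:Fb}
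Under limited feedback, let $\hat\br_\cS$ have the entries $\Pr(G_\ell\geq t)$ for $\ell\in\cS$ and zero elsewhere. The stability region $\hat\cC$ is given by \eqref{Eq:C} with $\hat\br_\cS$ in place of $\br_\cS$. We compare $\hat\cC$ with $\cC$, first for the cap model and then for random codebooks.

\subsection{Stability Region with Limited Feedback}
By \eqref{Eq:d}, the event $Z_\ell\geq t$ has the perfect-CSI probability $d(k)$ even in the quantized system. It is therefore enough to compare $G_\ell$ with $Z_\ell$. The first lemma does so for each channel realization.

\begin{lemma}\label{Lem:Det}
For every $\ell\in\cS$,
\begin{equation*}
0\leq Z_\ell-G_\ell\leq(1+(k-1)\theta)\,\epsilon_\ell\,(Z_\ell+Q_\ell).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{App:Det}.
\end{IEEEproof}

The second lemma turns this into a bound on the departure rates. Write
\begin{equation*}
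A_k:=k\,(1+(k-1)\theta)\left(1+\frac{\theta}{P}\right).
\end{equation*}

\begin{lemma}\label{Lem:Rate}
Under (Q1) and (Q2), every schedule of size $k\geq1$ satisfies
\begin{equation*}
(1-\eta A_k)\,\br_\cS\preceq\hat\br_\cS\preceq\br_\cS .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{App:Rate}.
\end{IEEEproof}

The second theorem of \cite{HL} follows.

\begin{theorem}\label{Theo:Fb}
Let $0<\delta<1$. Then $(1-\delta)\cC\subset\hat\cC\subset\cC$ whenever
\begin{equation}\label{Eq:B}
B\geq(L-1)\log_2\frac{A_L}{\delta}.
\end{equation}
In particular, this holds for the number of bits prescribed in \cite{HL},
\begin{equation*}
B(\delta)=-(L-1)\log_2\delta+\kappa,\qquad
\kappa=(L-1)\log_2\left(L(1+L\theta)\left(1+\frac{\theta}{P}\right)\right).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
By \eqref{Eq:B}, $\eta A_k\leq\eta A_L\leq\delta$ for $1\leq k\leq L$. Lemma~\ref{Lem:Rate} gives $(1-\delta)\br_\cS\preceq\hat\br_\cS\preceq\br_\cS$ for all $\cS$, the empty schedule being trivial. Averaging with respect to any $(p_\cS)$ gives both inclusions. Finally, $B(\delta)$ satisfies \eqref{Eq:B} because $1+L\theta>1+(L-1)\theta$.
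\end{IEEEproof}

The variables $Z_\ell$ and $Q_\ell$ come from \cite[Appendices~D and~E]{HL}. So do the signal bound $|\bff_\ell^\dagger\bh_\ell|^2\geq(1-\epsilon_\ell)Z_\ell-\epsilon_\ell Q_\ell$ and the idea of solving the success condition for $Z_\ell$. The bound on a single interference term is from \cite{Jindal}. What we add is the projection identity \eqref{Eq:Loss}, which proves the signal and interference bounds together, and the interval estimate in Lemma~\ref{Lem:Rate}. The latter rests on the classical fact that a sum of independent unit-mean exponential variables has hazard rate at most one.

\subsection{Random Vector Quantization}
In random vector quantization, $B$ is an integer and each mobile reports the best of $2^B$ independent codewords that are uniform on the unit sphere. The codebooks are independent of each other and of the channels, and we take them to be redrawn in every slot. Property (Q1) still holds, but (Q2) does not. In its place we have $\E[\epsilon_\ell]<2^{-B/(L-1)}$, which is \cite[Lemma~1]{Jindal}.

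\begin{corollary}\label{Cor:RVQ}
For random vector quantization, $0<\delta<1$ and any integer $B$ satisfying \eqref{Eq:B}, we have $(1-\delta)\cC\subset\hat\cC\subset\cC$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{App:RVQ}.
\end{IEEEproof}

\section{Conclusion}\label{Sec:Con}
We have reproved both stability theorems of \cite{HL} from the system model. The vertex description needs only that the per-queue rate is positive and nonincreasing in the number of streams. The feedback requirement needs only a projection identity and the law of the zero-forcing gain, which is already used for perfect CSI. The delay results of \cite{HL} have not been reconsidered. Channel-dependent scheduling would need a further idea, since $\bPi_\ell$ would no longer be independent of $\bh_\ell$.

\appendix

\subsection{Proof for Theorem~\ref{Theo:Vertices}}\label{App:Vertices}
Fix $\bw\in\mathbb{R}^L$ and give queue $\ell$ the weight $u_\ell:=\max(w_\ell,0)$. Among the schedules maximizing the score
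\begin{equation*}
\langle\bu,\br_\cS\rangle=d(|\cS|)\,u(\cS),\qquad u(\cS):=\sum\nolimits_{\ell\in\cS}u_\ell,
\end{equation*}
let $\cS$ have the least size $k$. Every proper subset of $\cS$ has a strictly lower score. Since $d$ is nonincreasing, deleting a queue of weight zero cannot lower the score, so $u_\ell=w_\ell>0$ on $\cS$. For $0\leq m<k$, the $m$ heaviest queues of $\cS$ have total weight at least $\frac{m}{k}u(\cS)$. Hence $d(m)\frac{m}{k}u(\cS)<d(k)u(\cS)$, which shows that $\br_\cS\in\cE$. By \eqref{Eq:C}, every $\blam\in\cC$ satisfies
\begin{equation*}
\langle\bw,\blam\rangle\leq\langle\bu,\blam\rangle\leq\langle\bu,\br_\cS\rangle=\langle\bw,\br_\cS\rangle .
\end{equation*}
As $\bw$ was arbitrary, no hyperplane strictly separates $\blam$ from the polytope $\co\cE$, and so $\cC\subset\co\cE$. The reverse inclusion is immediate from \eqref{Eq:C}. Thus $\cC=\co\cE$, and all its vertices lie in $\cE$.

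Conversely, let $|\cS|=k\in\cI$. Take $w_\ell=1$ on $\cS$ and $w_\ell=-L$ elsewhere, so that $\langle\bw,\br_\cS\rangle=kd(k)\geq0$. If $\cT\not\subset\cS$, then $\langle\bw,\br_\cT\rangle<0$. If $\cT\subsetneq\cS$, then $\langle\bw,\br_\cT\rangle=|\cT|d(|\cT|)<kd(k)$. So $\br_\cS$ is the unique maximizer of $\langle\bw,\cdot\rangle$ on $\co\cE$, and it is a vertex.

\subsection{Proof for Lemma~\ref{Lem:Det}}\label{App:Det}
Since $\bff_\ell$ is a unit vector in the range of $\bPi_\ell$, the matrix $\bPi_\ell-\bff_\ell\bff_\ell^\dagger$ is an orthogonal projection. By \eqref{Eq:G} and Pythagoras' theorem,
\begin{equation}\label{Eq:Loss}
Z_\ell-G_\ell=\big\|(\bPi_\ell-\bff_\ell\bff_\ell^\dagger)\bh_\ell\big\|^2+\theta\sum_{m\in\cS\setminus\{\ell\}}\big\|\bff_m\bff_m^\dagger\bh_\ell\big\|^2\geq0 .
\end{equation}
All $k$ projections in \eqref{Eq:Loss} annihilate $\hh_\ell$, because $\bff_\ell\bff_\ell^\dagger\hh_\ell=\bPi_\ell\hh_\ell$ and $\bff_m^\dagger\hh_\ell=0$ for $m\neq\ell$. In every term we may therefore replace $\bh_\ell$ by $\bee:=\bh_\ell-(\hh_\ell^\dagger\bh_\ell)\hh_\ell$. Each squared norm is then at most $\|\bee\|^2=\epsilon_\ell\|\bh_\ell\|^2=\epsilon_\ell(Z_\ell+Q_\ell)$, which proves the lemma.

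\subsection{Proof for Lemma~\ref{Lem:Rate}}\label{App:Rate}
Fix $\ell\in\cS$ and drop this subscript. Since $G\leq Z$,
\begin{equation}\label{Eq:Diff}
d(k)-\Pr(G\geq t)=\Pr(G<t\leq Z)\geq0 .
\end{equation}
Put $c:=\eta(1+(k-1)\theta)$ and $x:=\eta A_k=c(t+k)$. It remains to show that
\begin{equation}\label{Eq:Goal}
\Pr(G<t\leq Z)\leq x\,d(k).
\end{equation}
This is clear if $x\geq1$, so assume $x<1$ and hence $c<1$. By Lemma~\ref{Lem:Det} and (Q2), $G<t$ implies $Z-c(Z+Q)<t$. On the event in \eqref{Eq:Goal} we thus have
\begin{equation*}
t\leq Z<t+\frac{c(t+Q)}{1-c}.
\end{equation*}
The density of $Z$ at $z$ is $z^{L-k}e^{-z}/(L-k)!$, the last term of the sum in \eqref{Eq:Tail}. For $z\geq t$ it is therefore at most $\Pr(Z\geq z)\leq d(k)$. Conditioning on $Q$, which is independent of $Z$ and has mean $k-1$, gives
\begin{equation*}
\Pr(G<t\leq Z)\leq d(k)\,\frac{c(t+k-1)}{1-c}=d(k)\,\frac{x-c}{1-c}\leq x\,d(k).
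\end{equation*}

\subsection{Proof for Corollary~\ref{Cor:RVQ}}\label{App:RVQ}
The codewords are isotropic, so the conditional law of $\epsilon_\ell$ given $\bh_\ell$ does not depend on $\bh_\ell$. Together with (Q1), this makes $\epsilon_\ell$, $\bh_\ell$ and $\bPi_\ell$ independent. Conditioning on $\epsilon_\ell$ therefore leaves the law of $(Z_\ell,Q_\ell)$ unchanged. The proof of \eqref{Eq:Goal}, with $\epsilon_\ell$ in place of $\eta$, gives
\begin{equation*}
\Pr(G_\ell<t\leq Z_\ell\mid\epsilon_\ell)\leq\epsilon_\ell A_k\,d(k).
\end{equation*}
Taking expectations and using $\E[\epsilon_\ell]<\eta$ and \eqref{Eq:Diff} yields the conclusion of Lemma~\ref{Lem:Rate}. The proof of Theorem~\ref{Theo:Fb} now applies without change.

\end{document}
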